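\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\Konno}{\operatorname{Konno}}
\newcommand{\fibgen}{\operatorname{fibgen}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
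\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\title[Konno-type invariants]{Konno-type invariants of hyper-K\"ahler manifolds and abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\ge 2$. Following Konno \cite{Konno}, Ein and Lazarsfeld \cite{EL} write $\Konno(X)$ for the least geometric genus of the general member of an irreducible pencil on $X$. Their main theorem is that
\[ \Konno(S_d)\ \in\ \Theta\big(\sqrt d\big) \]
for K3 surfaces $S_d$ of genus $d$ and Picard number one. They note the analogous statement for abelian surfaces, and ask what can be said for Calabi--Yau or hyper-K\"ahler manifolds. Our aim is to extend their theorem to hyper-K\"ahler manifolds and abelian varieties of every dimension.

The invariant of a surface can be generalized in several ways. A \textit{rational fibration} is a dominant map $X\dra B$ with irreducible general fibre. We denote by $F$ a smooth model of that fibre, and by $\vol(F)$ the volume of $K_F$. For $1\le j\le n-1$ put
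\[
\Vol_j(X)\ =\ \inf\big\{\, \vol(F)\ \big|\ F \text{ is the fibre of a rational fibration},\ \dim F=j\,\big\}.
\]
For the varieties considered here $\Vol_1(X)=2\fibgen(X)-2$, where the \textit{fibering genus} $\fibgen(X)$ is the least genus of a rational fibration in curves. This is Voisin's generalization \cite{Voisin} of the Konno invariant. At the other extreme, $\Vol_{n-1}(X)$ measures pencils. On the surfaces studied in \cite{EL} both are equal to $2\Konno(X)-2$.

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ that depends only on the dimension or, in the hyper-K\"ahler case, on the deformation type. Polarizations are primitive, and $q$ denotes the Beauville--Bogomolov form.

\begin{theoremalpha}\label{ThmA}
Fix a deformation type of hyper-K\"ahler manifolds of dimension $n$ with $b_2\ge 4$. Let $(X,L)$ be very general in any component of the moduli space of polarized manifolds of this type, and put $d=q(L)$. Then for $1\le j\le n-1$ and all large $d$,
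\[ \big(\sqrt d\big)^{\lceil j/2\rceil}\ \lesssim\ \Vol_j(X)\ \lesssim\ \big(\sqrt d\big)^{n-1}. \]
In particular $\fibgen(X)\gtrsim\sqrt d$ and $\Vol_{n-1}(X)\gtrsim\sqrt{(L^n)}$.
\end{theoremalpha}

\noindent When $n=2$ this is the theorem of Ein and Lazarsfeld for very general K3 surfaces. In higher dimensions, the earlier lower bounds that we know of do not involve $d$. For example, Voisin proves that $\fibgen(X)\ge\min\big(\tfrac n2+2,\,2^{\lfloor (b_2-4)/2\rfloor}\big)$ when $n\ge 6$ and $b_2\ge 6$; see also \cite{Bai}.

One might guess that the upper bound in Theorem \ref{ThmA}, which comes from imposing a point of high multiplicity, always gives the true order of growth. This is false. In fact the lower bounds for curves and for pencils are best possible, and not only in dimension two.

\begin{theoremalpha}\label{ThmB}
Let $(X,L)$ be a very general polarized sixfold of generalized Kummer type, with $q(L)=d$. Then
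\[ \fibgen(X)\ \in\ \Theta\big(\sqrt d\big)\qquad\text{and}\qquad \Vol_5(X)\ \in\ \Theta\big(d^{3/2}\big). \]
\end{theoremalpha}

For abelian varieties we determine the order of growth of every $\Vol_j$, and we can also bound the Konno invariant itself.

\begin{theoremalpha}\label{ThmC}
Let $A$ be a very general abelian variety of dimension $n\ge2$ with a polarization of type $(1,\dots,1,d)$. Then for all large $d$:
\begin{itemize}
\item[$(i)$.] $\fibgen(A)$ and all the $\Vol_j(A)$ lie in $\Theta\big(d^{(n-1)/n}\big)$.
\item[$(ii)$.] $d^{(n-1)/2n}\lesssim\Konno(A)\lesssim d^{(n-1)/n}$.
\item[$(iii)$.] If $n=3$, then $\Konno(A)\in\Theta\big(d^{2/3}\big)$.
\end{itemize}
\end{theoremalpha}

\noindent For the geometric genus of pencils in dimension $n\ge4$ these results are incomplete. We have not closed the gap in (ii). On hyper-K\"ahler manifolds our lower bound is for the volume of a pencil and not for its $p_g$, so the question in \cite{EL} is answered only in that form.

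In \S1 we bound the canonical class of a fibre in terms of Seshadri constants. Theorem \ref{ThmA} is deduced in \S2 from an estimate for these constants and the integrality of Hodge classes. The fibrations needed for Theorem \ref{ThmB} are built in \S3 from a quotient discovered by Floccari \cite{Floccari}. Section 4 treats abelian varieties; the main point there is the inequality $\fibgen(A)\lesssim\Konno(A)^2$, which is proved by reduction modulo $p$. A lemma about lattices is deferred to the Appendix.

\section{Fibrations on varieties with trivial canonical bundle}

In this section $X$ is a smooth projective variety of dimension $n$ with trivial canonical bundle and Picard number one, and $L$ is an ample divisor. Put
\[ \lambda=(L^n)^{1/n},\qquad H=L/\lambda. \]
We assume that the Seshadri constants of $L$ satisfy
\begin{equation}\label{Sesh}
\varepsilon(L;x)\ \ge\ c_0\lambda\qquad\text{for every } x\in X,
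\end{equation}
and we allow implied constants to depend on $n$ and $c_0>0$. If $D\equiv rL$ is an effective $\QQ$-divisor, then $(D\cdot L^{n-1})\ge\mult_x(D)\,\varepsilon(L;x)^{n-1}$. Hence
\begin{equation}\label{Mult}
\mult_x(D)\ \le\ r\lambda/c_0^{n-1}\qquad\text{for every } x\in X.
\end{equation}

Amerik and Campana \cite{AC} showed that the fibres of rational fibrations on such varieties are of general type. The following is a quantitative version, proved in the manner of the Noether--Fano inequality.

\begin{theorem}\label{Lower}
Let $F$ be the fibre of a rational fibration of $X$, with $1\le j=\dim F\le n-1$. On a suitable smooth model of $F$ there is a big and base-point free divisor $P$ such that
\[ \vol(F)\ \gtrsim\ \big(H^l\cdot P^{j-l}\big)_F\qquad\text{for } 0\le l\le j. \]
\end{theorem}

\begin{proof}
Let $\mu:X'\to X$ be a resolution on which the fibration becomes a morphism to a projective variety $B$. A very ample series on $B$ gives a linear series on $X$ without fixed components. If $D\equiv rL$ is a general member, then $r>0$ and
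\[ \mu^*D\ =\ D'+Z, \]
where $D'$ is pulled back from $B$ and $Z$ is effective and $\mu$-exceptional. Let $m$ be the largest multiplicity of $D$ at a point. The pair $(X,\frac1mD)$ is log canonical \cite[9.5.13]{PAG}. So for every exceptional prime divisor $E$, with discrepancy $k_E\ge1$,
\[ \ord_E(Z)\ \le\ m(k_E+1)\ \le\ 2mk_E. \]
In other words $2mK_{X'/X}-Z$ is effective. On a general fibre $F$ one has $K_{X'/X}|_F=K_F$ and $Z|_F\equiv rL|_F$. By \eqref{Mult}, it follows that $K_F-cH$ is pseudo-effective for $c=c_0^{n-1}/2$. This remains true on any higher model of $F$.

In particular $F$ is of general type. By the theorem of Hacon--McKernan, Takayama and Tsuji \cite{HM,Takayama}, there is an integer $a$, depending only on $j$, such that $|aK_F|$ is birational. Pass to a model on which its moving part $P$ is free. Then $2K_F-(cH+\frac1aP)$ is pseudo-effective, and $H$ and $P$ are nef. Therefore $2^j\vol(F)\ge(cH+\frac1aP)^j$, and the statement follows on expanding the right side.
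\end{proof}

For upper bounds we use the following observation.

\begin{lemma}\label{PS}
Let $f:X'\to\PP^e$ be a surjective morphism from a smooth projective variety of dimension $n$. Put $N=f^*\OO(1)$, and let $F$ be a component of a general fibre. Then for all $a\ge1$,
\[ \binom{a+e}{e}\,h^0(F,aK_F)\ \le\ h^0\big(X',a(K_{X'}+(e+2)N)\big). \]
In particular $\vol(F)\lesssim\vol\big(K_{X'}+(e+2)N\big)$.
\end{lemma}

\begin{proof}
The sheaf $f_*\omega_{X'}^{\otimes a}\otimes\OO(a(e+1))$ is globally generated by a theorem of Popa and Schnell \cite[Theorem 1.4]{PS}. So it contains a trivial subsheaf of rank $h^0(aK_F)$. Now twist by $\OO(a)$.
\end{proof}

The next construction extends the one of Stapleton \cite{Stapleton} used in \cite{EL}.

\begin{proposition}\label{Upper}
If $\lambda$ is sufficiently large, then for every $1\le j\le n-1$ there is a rational fibration of $X$ with $\dim F=j$ and
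\[ p_g(F)\ \lesssim\ \lambda^{n-1},\qquad \vol(F)\ \lesssim\ \lambda^{n-1}. \]
\end{proposition}

\begin{proof}
Fix $x\in X$, and let $\tau$ be the supremum of $\mult_x(D)$ over effective $\QQ$-divisors $D\equiv L$. By \eqref{Mult}, $\tau\lesssim\lambda$. Choose a rational number $\theta<1$ with $n+1<\theta c_0\lambda\le n+2$, and an effective $\QQ$-divisor $\Delta\equiv(1-\theta)L$ with $\mult_x(\Delta)\ge(1-\theta)\tau-1$. Since $\theta\tau\lesssim1$, the multiplier ideal of $\Delta$ satisfies
\[ \JJ(\Delta)\subseteq I_x^m\qquad\text{for some } m\ge\tau-O(1). \]
Let $y\ne x$ be a point outside $\Delta$. As $\varepsilon(\theta L;y)>n+1$, Nadel vanishing on the blow-up of $y$ shows that $L\otimes\JJ(\Delta)$ separates $1$-jets at $y$. So with $e=n-j$, there are $e+1$ sections of $L\otimes I_x^m$ that define a dominant map to $\PP^e$. Resolve it to $f:X'\to\PP^e$, where $X'$ dominates the blow-up of $x$.

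Put $b=a(e+2)$. In the notation of Lemma \ref{PS}, the sections of $a(K_{X'}+(e+2)N)$ inject into those sections of $bL$ that vanish at $x$ to order at least
\[ bm-a(n-1)\ \ge\ b(\tau-C), \]
for a constant $C$. No non-zero section of $bL$ vanishes to order greater than $b\tau$. Counting Taylor coefficients in between, we find that
\[ h^0\big(a(K_{X'}+(e+2)N)\big)\ \le\ (bC+1)\binom{\lfloor b\tau\rfloor+n-1}{n-1}\ \lesssim\ a^n\lambda^{n-1}. \]
By Lemma \ref{PS}, the fibres of the Stein factorization of $f$ satisfy $h^0(aK_F)\lesssim a^j\lambda^{n-1}$ for all $a\ge1$.
\end{proof}

\section{Hyper-K\"ahler manifolds}

Fix a deformation type with $b_2\ge4$. By Fujiki's relation, $(L^n)^{1/n}$ is a fixed multiple of $\sqrt{q(L)}$. We use three facts due to Huybrechts, Verbitsky and Markman, for which we refer to \cite[\S\S2, 7]{Markman}.
\begin{itemize}
\item[(a)] If $\Pic(X)$ is generated by a class of positive square, then the K\"ahler cone of $X$ is the whole positive cone in $H^{1,1}(X,\RR)$.
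\item[(b)] The monodromy group has finite index in $O(H^2(X,\ZZ))$.
\item[(c)] Two polarized manifolds lie in the same component of the moduli space if some parallel transport operator takes one polarization to the other.
\end{itemize}

We first check \eqref{Sesh}. The monodromy group was used in a similar spirit by Entov and Verbitsky \cite{EV} to study symplectic packings.

\begin{proposition}\label{HKSesh}
Let $(X,L)$ be as in Theorem \ref{ThmA}. Then $\varepsilon(L;x)\gtrsim\sqrt d$ for every $x\in X$.
\end{proposition}

\begin{proof}
Fix once and for all a manifold $M$ of the given type with a hyper-K\"ahler metric, and put $\Lambda=H^2(M,\ZZ)$. After scaling, the K\"ahler classes $\omega_I$ of the complex structures $I$ in the twistor family form the unit sphere of a positive three-dimensional subspace $W\subseteq\Lambda_\RR$. By compactness there is an $\eta>0$ such that $\omega_I-\eta E$ is K\"ahler on the blow-up of $(M,I)$ at $x$, for all $I$ and all $x$. Here $E$ is the exceptional divisor.

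Parallel transport takes $c_1(L)$ to a class $h\in\Lambda$. By (b) and Proposition \ref{Reduction}, we can arrange that $\|h\|\lesssim\sqrt d$ for a fixed norm on $\Lambda_\RR$. Choose $I$ so that $\omega_I$ is a positive multiple of the orthogonal projection of $h$ to $W$. Then $h$ is of type $(1,1)$ on $(M,I)$, and $0<q(\omega_I,h)\lesssim\sqrt d$.

Let $X_1$ be a sufficiently small and very general deformation of $(M,I)$ on which $h$ stays of type $(1,1)$, so that $\Pic(X_1)=\ZZ h$. Being K\"ahler is an open condition in families, and $M$ is compact. Hence $X_1$ has a K\"ahler class $\omega$ near $\omega_I$ such that $0<q(\omega,h)\lesssim\sqrt d$, and such that $\omega-\eta E$ is K\"ahler on every one-point blow-up. Put
\[ \tau\ =\ \frac{d}{2q(\omega,h)}\ \gtrsim\ \sqrt d. \]
Then $q(h-\tau\omega)=\tau^2q(\omega)>0$ and $q(h-\tau\omega,h)=d/2>0$. So by (a), $h$ is ample and $h-\tau\omega$ is K\"ahler. Consequently
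\[ h-\tau\eta E\ =\ (h-\tau\omega)+\tau(\omega-\eta E) \]
is K\"ahler on every one-point blow-up of $X_1$. By (c), $(X_1,h)$ lies in the same component of the moduli space as $(X,L)$. For a rational number $0<c<\tau\eta$, the ampleness of $L-cE$ on all one-point blow-ups is therefore a non-empty Zariski-open condition on that component.
\end{proof}

Next we show that a positive intersection number with an isotropic class cannot be small.

\begin{lemma}\label{Gap}
Let $(X,L)$ be as in Theorem \ref{ThmA}, and let $Z$ be an algebraic cycle of dimension $l\ge1$ with integer coefficients. If $\alpha\in H^2(X,\RR)$ satisfies $q(\alpha)=0$ and $(\alpha^l\cdot Z)>0$, then
\[ (\alpha^l\cdot Z)\ \gtrsim\ |q(\alpha,L)|^l. \]
\end{lemma}

\begin{proof}
The polynomial $\Phi(a)=(a^l\cdot Z)$ on $\Lambda\cong H^2(X,\ZZ)$ has integer coefficients, and it is a Hodge tensor. Since $(X,L)$ is very general, $\Phi$ is invariant under $SO(L^\perp)$. Thus it is a polynomial in $q(a,L)$ and $q(a)$, and there is a rational number $t\neq0$ such that
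\[ \Phi(a)\ =\ t\cdot q(a,L)^l\qquad\text{whenever } q(a)=0. \]
It suffices to bound the denominator of $t$. Fix a number field with ring of integers $R$, and isotropic vectors $a_1,\dots,a_{b_2}\in\Lambda\otimes R$ that form a basis over the field. Their $R$-span contains $N\Lambda^*$ for some integer $N>0$ depending only on these choices. As $L$ is primitive, the ideal generated by the $q(a_i,L)$ contains $N$. Its $l$-th power is generated by the $q(a_i,L)^l$, because $R$ is a Dedekind domain. But $t\cdot q(a_i,L)^l\in R$ for every $i$, and so $tN^l\in\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Proposition \ref{HKSesh} the results of \S1 apply, with $\lambda$ a fixed multiple of $\sqrt d$. The upper bound is then Proposition \ref{Upper}.

For the lower bound, let $F$ and $P$ be as in Theorem \ref{Lower}, and put $l=\lceil j/2\rceil$. Since $h^{1,1}(X)\ge2$, there is a real $(1,1)$-class $\beta$ orthogonal to $H$ with $q(\beta)=-q(H)$. The classes
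\[ \alpha=\tfrac12(H+\beta),\qquad\alpha'=\tfrac12(H-\beta) \]
are isotropic, they are nef by (a), and $q(\alpha,L)=q(\alpha',L)\gtrsim\sqrt d$. Now $(\alpha+\alpha')^j=H^j$ is positive on $F$. So after interchanging $\alpha$ and $\alpha'$ if necessary, $(\alpha^i\cdot\alpha'^{\,j-i})_F>0$ for some $i\ge l$. Since all the classes are nef, this gives $(\alpha^l\cdot H^{j-l})_F>0$. Moreover $P$ is nef, and $P-\delta H$ is big for small $\delta>0$. Replacing the factors $H$ by $P$ one at a time, we get $(\alpha^l\cdot P^{j-l})_F>0$.

Apply Lemma \ref{Gap} to the image in $X$ of the cycle $P^{j-l}$. We find that
\[ \vol(F)\ \gtrsim\ \big(H^l\cdot P^{j-l}\big)_F\ \ge\ \big(\alpha^l\cdot P^{j-l}\big)_F\ \gtrsim\ \big(\sqrt d\big)^l, \]
as required.
\end{proof}

\section{Sixfolds of generalized Kummer type}

Let $(X,L)$ be as in Theorem \ref{ThmB}. Floccari \cite{Floccari} shows that a group $G\cong(\ZZ/2\ZZ)^5$ acts symplectically on $X$ and trivially on $H^2(X,\ZZ)$, and that $X/G$ has a crepant resolution $Y$ of $\mathrm{K3}^{[3]}$-type. The construction works in families.

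Let $E=\sum E_i$ be the reduced exceptional divisor on $Y$, and let $\Lambda_E$ be the lattice spanned by its components. The map $X\dra Y$ is an \'etale covering of degree $32$ over $Y-E$, and
\[ H^2(Y,\QQ)\ =\ H^2(X,\QQ)\oplus(\Lambda_E\otimes\QQ). \]
So $\Lambda_E$ has rank $23-7=16$, and as a lattice it does not depend on $X$. The norm of $L$ is an ample divisor on $X/G$; let $L_Y$ be its pull-back to $Y$. Then $L_Y$ is nef and orthogonal to $\Lambda_E$, and $0<q(L_Y)\lesssim d$ by Fujiki's relation. In particular $\Lambda_E$ is negative definite. Since $X$ has Picard number one, $L_Y$ and $\Lambda_E$ span $\Pic(Y)\otimes\QQ$.

Birational hyper-K\"ahler manifolds are isomorphic in codimension one, and we identify their divisors and their forms $q$.

\begin{lemma}\label{Lagr}
There are a hyper-K\"ahler manifold $Y'$ birational to $Y$, a Lagrangian fibration $\pi:Y'\to\PP^3$ and a divisor $D$ on $Y'$ such that $\ell=\pi^*\OO(1)$ satisfies
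\[ 0<q(\ell,D)\lesssim1,\qquad q(\ell,E)\lesssim\sqrt d. \]
\end{lemma}

\begin{proof}
A negative definite rational form of rank at least four represents $-1$. So we can fix an integer $N>0$ and pairwise orthogonal vectors $e_1,\dots,e_5\in\Lambda_E$ of square $-N^2$. By the four-square theorem, $q(L_Y)=m_1^2+\dots+m_4^2+1$ for some integers $m_i$. The class
\[ v\ =\ NL_Y-m_1e_1-\dots-m_4e_4-e_5 \]
lies on the boundary of the positive cone, and $q(v,e_5)=N^2$.

The reflection in a prime divisor $R$ with $q(R)<0$ is an integral isometry preserving the positive cone \cite[\S6]{Markman}. If $q(v,R)<0$, then it subtracts a positive multiple of $R$ from $v$, and so it lowers the pairing of $v$ with a fixed ample class. After finitely many such reflections we reach a class $v'=w(v)$ that pairs non-negatively with every prime divisor. Thus $v'$ lies in the closure of the birational K\"ahler cone \cite[Proposition 4.2]{Huybrechts}. On a manifold of $\mathrm{K3}^{[3]}$-type, a primitive isotropic class in this cone is $\pi^*\OO(1)$ for a Lagrangian fibration $\pi:Y'\to\PP^3$ of a birational model; see \cite[Theorem 1.3]{MarkmanLagr} and \cite[Corollary 1.1]{Matsushita}. So $v'$ is a positive integer multiple of such a class $\ell$, and $D=w(e_5)$ satisfies $0<q(\ell,D)\le N^2$.

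Finally, write $v'=\rho L_Y+e$ with $e\in\Lambda_E\otimes\QQ$. Since $v-v'$ is effective and $L_Y$ is nef, we have $0<\rho\le N$. Therefore $-q(e)=\rho^2q(L_Y)\lesssim d$, and the Cauchy--Schwarz inequality on $\Lambda_E$ gives $q(v',E)=q(e,E)\lesssim\sqrt d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
The lower bounds are contained in Theorem \ref{ThmA}. We first construct a fibration in curves. Let $T$ be a general fibre of $\pi$, an abelian threefold of class $\ell^3$. Fujiki's relation $(a^6)=15\,q(a)^3$ gives
\[ (D_1\cdot D_2\cdot D_3\cdot T)\ =\ 6\,q(D_1,\ell)\,q(D_2,\ell)\,q(D_3,\ell) \]
for any divisors $D_i$ on $Y'$. By the Hodge index theorem, a divisor orthogonal to $\ell$ is then numerically trivial on $T$. Hence $D|_T$ is ample, and $3D|_T$ is very ample.

A general net in $|3D|$ on the generic fibre of $\pi$ defines a map $Y'\dra\PP^3\times\PP^2$. Its general fibre $C$ is the intersection of two general divisors of class $3D$ on $T$, so
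\[ 2g(C)-2=54\,(D^3\cdot T)\lesssim1,\qquad(E\cdot C)=9\,(E\cdot D^2\cdot T)\lesssim\sqrt d. \]
The locus where $Y'\dra Y$ is not an isomorphism meets $T$ in codimension at least two, and $C$ avoids it. So the preimage of $C$ in $X$ is a covering of degree $32$, branched over at most $(E\cdot C)$ points. Its components have genus $\lesssim\sqrt d$ by the Riemann--Hurwitz formula, and they are the fibres of a rational fibration of $X$.

Now consider the pull-back to $X$ of a general pencil of planes in $\PP^3$. Choose a smooth model $X'$ of $X$ with morphisms $f:X'\to\PP^1$ and $\phi:X'\to Y'$. Then $f^*\OO(1)\le\phi^*\ell$. Furthermore $K_{X'}$ is the ramification divisor of $\phi$, which is at most $\phi^*E$ plus a $\phi$-exceptional divisor. So by Lemma \ref{PS}, a component $F$ of a general fibre of $f$ satisfies
\[ \vol(F)\ \lesssim\ \vol\big(K_{X'}+3f^*\OO(1)\big)\ \le\ 32\,\vol(E+3\ell). \]
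By \cite[\S4]{Boucksom}, $\vol(E+3\ell)=15\,q(B)^3$, where $B$ is the positive part of the divisorial Zariski decomposition of $E+3\ell$. As $\ell$ is nef, $B=3\ell+E'$ with $0\le E'\le E$. Since $q(E')\le0$ and all $q(\ell,E_i)\ge0$, we get
\[ q(B)\ \le\ 6\,q(\ell,E)\ \lesssim\ \sqrt d. \]
Thus $\vol(F)\lesssim d^{3/2}$.
\end{proof}

\begin{remark}(\textbf{Other deformation types}).
This construction depends on automorphisms that survive on the very general member. There are no such symplectic automorphisms for $\mathrm{K3}^{[k]}$-type, and for $k\ge2$ we do not know where the truth lies between the two bounds of Theorem \ref{ThmA}.
\end{remark}

\section{The Konno invariant of an abelian variety}

Let $(A,L)$ be a very general polarized abelian variety of dimension $n\ge2$ and of any type. It has Picard number one, so it is simple. By a theorem of Bauer \cite{Bauer}, extending one of Lazarsfeld, $\varepsilon(L;x)\ge\frac14\big(2(L^n)\big)^{1/n}$. Thus \eqref{Sesh} holds with $c_0=\frac14$.

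A lower bound on $\vol(F)$ does not by itself control $p_g(F)$ when $\dim F\ge3$. We will instead use a pencil to produce a fibration in curves.

\begin{theorem}\label{Compare}
One has $\ \fibgen(A)\ \le\ 1+3n\,(n!)^2\,\Konno(A)^2$.
\end{theorem}

Let $A'$ be any abelian variety isogenous to $A$, and let $f$ be a non-constant rational function on $A'$ with irreducible general fibre. As before, $F$ denotes a smooth model of this fibre. Take a basis $\partial_1,\dots,\partial_n$ of the invariant vector fields, and put
\[ u\ =\ (\partial_1f,\dots,\partial_nf). \]
The map $\gamma=[u]:A'\dra\PP^{n-1}$ restricts to the Gauss map on a general fibre of $f$. That Gauss map is dominant, because a divisor in a simple abelian variety is not fibred by tori. Hence $(f,\gamma)$ is generically finite, and $(f,u)$ maps $A'$ onto a dense subset of an irreducible hypersurface
\[ \{\,Q(y,u)=0\,\}\ \subseteq\ \CC\times\CC^n. \]
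Let $e$ be the total degree of $Q$ in $u$, and let $e'$ be its degree in $y$.

The first lemma is proved by applying differential operators of order less than $p$ in characteristic $p$. The same device appears in recent work on Durfee-type inequalities for hypersurface singularities \cite{Yau}.

\begin{lemma}\label{Frob}
One has $e\le n!\,\chi(\omega_F)$ and $\chi(\omega_F)\le p_g(F)$.
\end{lemma}

\begin{proof}
Write $f=s/t$, where $s,t$ are sections of a line bundle $M$ without common divisorial zeros. We may assume that $F_0=\{s=0\}$ is a general fibre. Then $Q_0(u)=Q(0,u)$ is irreducible of degree $e$, and it is the equation of $u(F_0)$. Let $\mu:X'\to A'$ be a resolution of the pencil, with $\mu^*M=F+Z$, where $Z$ is the fixed divisor. Consider the ideal
\[ J\ =\ \mu_*\OO_{X'}(K_{X'/A'}-Z),\qquad\text{so that}\quad M\otimes J=\mu_*\OO_{X'}(K_{X'}+F). \]

By generic vanishing \cite{GL,Hacon}, the bundles $\alpha\in\Pic^0(A')$ for which $\omega_F\otimes\alpha$ has higher cohomology form a finite union of translates of proper subtori. This set is finite because $A'$ is simple. So $h^0(\omega_F\otimes\alpha)=\chi(\omega_F)$ for all but finitely many $\alpha$, and $\chi(\omega_F)\le p_g(F)$ by semicontinuity. Since $h^0(\omega_{X'}\otimes\alpha)=0$ for non-trivial $\alpha$, adjunction gives
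\begin{equation}\label{GV}
h^0(M\otimes J\otimes\alpha)\ \le\ \chi(\omega_F)\qquad\text{for all but finitely many }\alpha.
\end{equation}

Now spread out all the data over a finitely generated ring. Since $A$ is very general, the base dominates a component of the moduli space over $\ZZ$, and ordinary abelian varieties are dense in every characteristic \cite{NO}. So for all large primes $p$ we can specialize to an algebraically closed field $k$ of characteristic $p$ in such a way that $A'$ becomes ordinary. We define $J$ by the same formula on the special fibre. After shrinking the base at the outset, the statements about $F_0$ and $Q_0$ remain valid. By semicontinuity on $X'$, so does \eqref{GV}; moreover the number of exceptions, and the values of $h^0$ at them, are bounded independently of $p$.

Let $\Fr$ be the absolute Frobenius of $A'$. Since $A'$ is ordinary, $\Fr_*\OO_{A'}$ is the direct sum of the $p^n$ distinct line bundles killed by $p$. As $\Fr^*(M\otimes J)=M^p\otimes J^{[p]}$, the projection formula and \eqref{GV} yield
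\begin{equation}\label{Above}
h^0\big(M^p\otimes J^{[p]}\big)\ \le\ p^n\chi(\omega_F)+O(1).
\end{equation}

We claim that $(s,t)^p\subseteq J^{[p]}$. In local \'etale coordinates $x$, write a section $g$ of $(s,t)^p$ as $\sum g_\beta^p\,x^\beta$, with $0\le\beta_i<p$. Then $g_\beta\,dx$ is the image of the $n$-form $g\prod x_i^{p-1-\beta_i}dx$ under the Cartier operator. On $X'$ this form is a section of $\omega_{X'}(-pZ)$, and the Cartier operator maps $\omega_{X'}(-pZ)$ to $\omega_{X'}(-Z)$. Hence $g_\beta\in J$, which proves the claim.

Let $V$ be the space of rational functions $g$ such that $t^pg\in H^0(M^p\otimes J^{[p]})$. By the claim, $V$ contains $1,f,\dots,f^p$. Derivations kill $p$-th powers and preserve $J^{[p]}$, so $V$ is stable under the $\partial_i$. Filter $V$ by the order of vanishing along $F_0$, where $f$ is a uniformizer. If $i+|\beta|<p$, then
\[ \partial^\beta f^{\,i+|\beta|}\ \equiv\ \frac{(i+|\beta|)!}{i!}\,u^\beta f^i\pmod{f^{i+1}}, \]
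and the coefficient is non-zero in $k$. So the $i$-th graded piece of $V$ contains the restrictions to $F_0$ of all polynomials in $u$ of degree at most $p-1-i$. Such a polynomial vanishes on $F_0$ only if it is divisible by $Q_0$. Summing over $0\le i<p$, we obtain
\[ \dim V\ \ge\ \binom{p+n}{n+1}-\binom{p+n-e}{n+1}\ =\ \frac{e\,p^n}{n!}+O(p^{n-1}). \]
Compare this with \eqref{Above}, and let $p\to\infty$.
\end{proof}

\begin{lemma}\label{Siu}
One has $e'\le3ne$.
\end{lemma}

\begin{proof}
Choose a resolution $\mu:X'\to A'$ on which $f$ and $(1:u):A'\dra\PP^n$ are morphisms, and let $N$ be the pull-back of a hyperplane in $\PP^n$. If $\delta$ is the degree of $(f,u)$ onto its image, then
\[ (N^n)=\delta e',\qquad(N^{n-1}\cdot F)=\delta e. \]
On $A'$, the polar divisor of each $\partial_if$ is at most twice that of $f$. So $2\mu_*F-\mu_*N$ is an effective class, and $N-3F$ cannot be big. By Siu's criterion \cite[2.2.15]{PAG}, this forces $(N^n)\le3n\,(N^{n-1}\cdot F)$.
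\end{proof}

\begin{lemma}\label{Polar}
Assume that no non-zero translation preserves $f$. Then every component $\Gamma$ of a general fibre of $\gamma$ has geometric genus at most $ee'$.
\end{lemma}

\begin{proof}
If $\Gamma$ lies over $[\xi]$, then $u=w\xi$ on $\Gamma$ for a rational function $w$. The pair $(f,w)$ maps $\Gamma$ to the curve $Q(y,w\xi)=0$, whose components have geometric genus at most $ee'$. So it suffices to show that this map is birational onto its image.

Suppose that it is not. Then near a general point $(y,\xi)\in\CC\times\CC^n$, the map $(f,\gamma)$ has two distinct holomorphic inverse branches $x(y,\xi)$ and $x'(y,\xi)$ that lie on the same component $\Gamma$ and have the same value $w\ne0$. Pulling back $df$ by each of them, we find
\[ w\sum\xi_i\,dx_i\ =\ dy\ =\ w\sum\xi_i\,dx_i', \]
where the $x_i$ are flat coordinates on $A'$. So $z=x-x'$ satisfies $\sum\xi_i\,dz_i=0$, and hence $\sum d\xi_i\wedge dz_i=0$. The coefficient of $d\xi_i\wedge dy$ shows that $z$ is independent of $y$. Therefore translation by $z(\xi)$ preserves the irreducible curve $\Gamma$. As $A'$ is simple, $z(\xi)$ is a torsion point for every $\xi$, and so $z$ is constant. But then $f(x)=f(x-z)$ on an open set, with $z\neq0$, contrary to assumption.
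\end{proof}

\begin{proof}[Proof of Theorem \ref{Compare}]
Take a pencil on $A$ whose general fibre $\widetilde F$ has $p_g(\widetilde F)=\Konno(A)$. The translations preserving the corresponding rational function form a finite group $K$. The function descends to a function $f$ on $A'=A/K$ to which all three lemmas apply. So the components $\Gamma$ of the general fibre of $\gamma$ satisfy
\[ g(\Gamma)\ \le\ 3ne^2\ \le\ 3n\,(n!)^2\chi(\omega_F)^2. \]
The components of their preimages in $A$ are the fibres of a rational fibration. Since $A\to A'$ is \'etale, they have genus at most $1+|K|\,g(\Gamma)$. For the same reason $\chi(\omega_{\widetilde F})=|K|\,\chi(\omega_F)$. Finally $\chi(\omega_{\widetilde F})\le p_g(\widetilde F)$ by Lemma \ref{Frob}, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Here $\lambda=(n!\,d)^{1/n}$. The upper bounds follow from Proposition \ref{Upper}. (When $j=n-1$ the base of the fibration is a rational curve, because $A$ is simple.)

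By the hard Lefschetz theorem, the class of any curve $C\subseteq A$ is proportional to $L^{n-1}$. The class $L^{n-1}/(n-1)!$ is integral and primitive, so $(L\cdot C)\ge nd$. Apply this to the image of the curve $P^{j-1}$ in Theorem \ref{Lower}. We get
\[ \vol(F)\ \gtrsim\ \big(H\cdot P^{j-1}\big)_F\ \ge\ nd/\lambda\ \gtrsim\ d^{(n-1)/n}. \]
This proves (i), and (ii) then follows from Theorem \ref{Compare}. For (iii), a surface $F$ of general type satisfies $\vol(F)\le9\chi(\OO_F)\le9\,(1+p_g(F))$ by the Bogomolov--Miyaoka--Yau inequality.
\end{proof}

\begin{remark}(\textbf{Other polarization types}).
If $L$ has type $(1,d_2,\dots,d_n)$, then every curve on $A$ has degree at least $nd_n$. The same proof gives
\[ \Vol_j(A)\ \gtrsim\ \frac{d_n}{(d_2\cdots d_n)^{1/n}}\ \ge\ d_n^{1/n}. \]
By Theorem \ref{Compare}, in each dimension there are therefore only finitely many types for which the Konno invariant of the very general member lies below a given bound.
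\end{remark}

\appendix
\section{Short representatives of positive vectors}

We prove here the statement used in Proposition \ref{HKSesh}. It rests on the non-divergence theorem of Margulis and Dani, in the following form (see \cite[Theorem 2.1]{Dani} or \cite[\S5]{KM}). For each $b$ there is an $\eta>0$ with this property. Let $\Lambda$ be a lattice in a Euclidean space of dimension $b$, and let $u_t$ be a one-parameter unipotent group. Suppose that $\Lambda\cap U$ has covolume at least $1$ in $U$ for every non-zero rational subspace $U$ preserved by $u_t$. Then for some $t$, all non-zero vectors of $u_t\Lambda$ have length at least $\eta$.

\begin{proposition}\label{Reduction}
Let $(\Lambda,q)$ be an integral lattice of signature $(3,b-3)$ with $b\ge4$. Fix a norm on $\Lambda_\RR$ and a subgroup $\Gamma\subseteq O(\Lambda)$ of finite index. Then there is a constant $C$ such that every $h\in\Lambda$ with $q(h)>0$ has a $\Gamma$-translate of norm at most $C\sqrt{q(h)}$.
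\end{proposition}

\begin{proof}
Finitely many coset representatives distort the norm by a bounded factor, so we may assume that $\Gamma=O(\Lambda)$. Choose a positive three-dimensional subspace $W$ containing $h$. Let $\|\cdot\|_W$ be the Euclidean norm obtained from $q$ by changing its sign on $W^\perp$. For this norm, the lattices in the subspaces $\RR h$, $h^\perp$ and $\Lambda_\RR$ have covolume equal to the square root of the absolute value of their discriminant, which is at least $1$.

These three are the only non-zero subspaces preserved by the group $SO(h^\perp)^\circ\cong SO(2,b-3)^\circ$. This group is semisimple without compact factors, so it is generated by the conjugates of a one-parameter unipotent subgroup. There are only countably many rational subspaces, and so a very general conjugate $u_t$ preserves no others. Apply the non-divergence theorem, and replace $W$ by $u_{-t}W$, which still contains $h$. We may then assume that $\|v\|_W\ge\eta$ for all non-zero $v\in\Lambda$.

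The covolume of $\Lambda$ does not depend on $W$. So by Minkowski's second theorem, $\Lambda$ has a basis whose vectors have bounded length for $\|\cdot\|_W$. The Gram matrix of $q$ in this basis has bounded integer entries. Hence, up to the action of $O(\Lambda)$, the basis belongs to a fixed finite list. By Cramer's rule, the coordinates of $h$ in it are at most a constant times $\|h\|_W=\sqrt{q(h)}$, and the proposition follows.
\end{proof}

\end{document}
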